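\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\title{\bf Hilbert completions of vertex algebras without unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang completed a finitely generated grading-restricted vertex algebra to a locally convex space on which pairs of pants act continuously. We show that every grading-restricted vertex algebra has a Fr\'echet completion with this property. For a strongly finitely generated vertex algebra of CFT type we construct a Hilbert completion on which pairs of pants act by trace class operators, as do all configurations of disks whose radii have sum less than $1$. The same holds for finitely generated modules. For a $C_2$-cofinite algebra the condition on the radii can be dropped. Unitarity is not assumed. We also prove two sharpness results. There is a finitely generated vertex operator algebra with no Banach completion on which any pair of pants acts. For an affine vertex algebra whose level is not a nonnegative integer, no configuration whose radii have sum greater than $1$ acts on any Banach completion.
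\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper studies which topological vector spaces can carry the genus-zero operations of a vertex algebra.

Let $V=\coprod_{n\in\Z}V_{(n)}$ be a grading-restricted vertex algebra and let $\overline V=\prod_nV_{(n)}$. A \emph{configuration} $D$ is an ordered family of pairwise disjoint closed disks $D_1,\dots,D_k$ in the open unit disk, with centers $z_j$ and radii $r_j$. The geometric theory of vertex algebras \cite{H1} attaches to it a linear map $\nu_D:V^{\otimes k}\to\overline V$. When $k=2$ we call $D$ a \emph{pair of pants}. If moreover $z_2=0$, then $\nu_D=Y(r_1^{L(0)}\cdot,z_1)r_2^{L(0)}$. A conformal field theory in Segal's sense \cite{S} requires these maps to act on a single complete space, and to be of trace class.

For finitely generated $V$, Huang \cite{H2} constructed a strict inductive limit $H$ of complete locally convex spaces and extended the maps for pairs of pants continuously to $H\widetilde\otimes H\to H$. In \cite{H3} he treated genus-zero surfaces with general analytic boundaries. Bruegmann \cite{B} gave a construction in bornological spaces. Hilbert spaces were reached in the unitary setting. Moriwaki \cite{M} studied the Heisenberg algebra, and Henriques and Tener \cite{HT} constructed bounded genus-zero operations from any conformal net. According to the recent preprint \cite{WY}, every simple unitary vertex operator algebra generates such a net. These arguments use the invariant inner product. We know of no general existence or nonexistence theorem for normed completions in the absence of one.

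We prove the following. Here \emph{CFT type} means $V_{(n)}=0$ for $n<0$ and $V_{(0)}=\C\one$, and all completions are invariant under rotations.
\begin{enumerate}
\item Every grading-restricted vertex algebra, finitely generated or not, has a Fr\'echet completion on which all configurations act (Theorem \ref{frechet}).
\item If $V$ is of CFT type and strongly finitely generated, it has a Hilbert completion on which every configuration with $\sum r_j<1$ acts by a trace class operator. This includes every pair of pants. Finitely generated modules have compatible completions (Theorems \ref{main} and \ref{module}).
\item If $V$ is of CFT type and $C_2$-cofinite, it has a Hilbert completion on which all configurations act by trace class operators. If $V$ has a conformal vector, the disks need not be round (Theorem \ref{lisse}).
\item In (2), the constant $1$ cannot be increased, and ``strongly finitely generated'' cannot be weakened to ``finitely generated'', even if one asks only for bounded operators on a Banach space (Theorems \ref{affine} and \ref{example}).
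\end{enumerate}
Statement (2) applies to affine and Virasoro vertex algebras with arbitrary complex parameters. Statement (3) applies to nonunitary rational and to logarithmic $C_2$-cofinite theories. By (4), the Banach space version of Huang's theorem is false in its original generality.

Our inner products involve choices and are not invariant forms, so our theorems do not contain the unitary results above. We do not decide the borderline case $\sum r_j=1$. Nor do we classify the algebras for which all configurations act, except among simple affine vertex algebras (Corollary \ref{iff}).

As in \cite{H2}, the completions are built from correlation functions of generators. The new ingredient is a bound on these functions which is uniform in the number of points. It comes from applying the standard partial fraction (Ward) identity to the field in a smallest disk. In the $C_2$-cofinite case the bound is an analogue of Onsager's electrostatic inequality \cite{O}.

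Section 1 sets up the method and gives the Fr\'echet completion. Sections 2 and 3 give the Hilbert completions. Section 4 contains the counterexamples, and Section 5 treats modules.

The background on vertex algebras that we need is in \cite{FHL} and \cite{LL}. We write $Y(u,z)=\sum_m u_{(m)}z^{-m-1}$, $L(0)$ for the grading operator, and $P_n$ for the projection onto $V_{(n)}$. The letter $C$ denotes constants which may change from line to line.

\section{A Fr\'echet completion of a grading-restricted vertex algebra}

For $v_1,\dots,v_k\in V$, the series $P_nY(v_1,z_1)\cdots Y(v_k,z_k)\one$ is the expansion of a rational function with poles only at $z_i=z_j$. At distinct points $z_j$, the values of these functions form a vector
\[
\Psi=\Bigl[\prod_j v_j(z_j)\Bigr]\in\overline V .
\]
The empty product gives $\one$. For a configuration $D$ we put
\[
\nu_D(v_1\otimes\cdots\otimes v_k)=\Bigl[\prod_j(r_j^{L(0)}v_j)(z_j)\Bigr].
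\]
We use the following standard forms of duality \cite{FHL,H1}, all understood componentwise.
\begin{itemize}
\item[(A)] The bracket is symmetric, a factor $\one(z)$ may be omitted, and $t^{L(0)}\Psi=[\prod_j(t^{L(0)}v_j)(tz_j)]$.
\item[(B)] The function $y\mapsto[u(y)\prod_jv_j(z_j)]$ is rational, with finite poles only at the $z_j$. Its expansion at $\infty$ is $Y(u,y)\Psi$. Its expansion at $z_j$ is obtained from $\Psi$ by replacing $v_j$ with $Y(u,y-z_j)v_j$.
\item[(C)] For $\Psi_a=[\prod_jv_{aj}(z_{aj})]$ with $|z_{aj}|<1$, put
\[
D(\Psi_1,\dots,\Psi_k)=\Bigl[\prod_{a,j}(r_a^{L(0)}v_{aj})(z_a+r_az_{aj})\Bigr].
\]
Then $D(t_1^{L(0)}\Psi_1,\dots,t_k^{L(0)}\Psi_k)$ is holomorphic for $0<|t_a|\le1$, with Laurent expansion
$\sum t_1^{n_1}\cdots t_k^{n_k}\,\nu_D(P_{n_1}\Psi_1\otimes\cdots\otimes P_{n_k}\Psi_k)$.
\end{itemize}

By a \emph{completion} $H$ of $V$ we mean its completion for a norm, or a sequence of norms, invariant under the rotations $t^{L(0)}$, $|t|=1$. Averaging over rotations shows that $\|P_nv\|\le\|v\|$ and that $H\subset\overline V$. We say that $D$ \emph{acts} on $H$ if $\nu_D$ extends to a jointly continuous multilinear map $H^k\to H$. In the completions constructed below, $\sum_nP_nv$ converges to $v$ for every $v\in H$. So by (C) the extended maps compose as the configurations do.

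Let $\cS$ be a set of scalar multiples of brackets with points in the open unit disk. Suppose that $\cS$ is invariant under rotations up to phases, and that each $P_n\cS$ is bounded and spans $V_{(n)}$. Let $\|\cdot\|_{\cS}$ be the norm on $V_{(n)}$ whose unit ball is the closed absolutely convex hull of $P_n\cS$.

\begin{lemma}\label{average}
Let $\pi$ be a norm on $V_{(n)}$ with $\pi(P_nD(\Psi_1,\dots,\Psi_k))\le C$ for all $\Psi_a\in\cS$. Then for homogeneous $v_1,\dots,v_k$,
\[
\pi(P_n\nu_D(v_1\otimes\cdots\otimes v_k))\le C\prod_a\|v_a\|_{\cS}.
\]
\end{lemma}
\begin{proof}
It suffices to take $v_a=P_{n_a}\Psi_a$ and to bound the left side by $C$. This is Cauchy's inequality on the torus $|t_a|=1$ for the expansion in (C).
\end{proof}

For $\theta<1$ close to $1$, the disks with centers $z_j/\theta$ and radii $r_j/\theta^2$ form a configuration $D^\theta$. By (A),
\begin{equation}\label{dilate}
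\nu_D=\theta^{L(0)}\,\nu_{D^\theta}\,(\theta^{L(0)}\otimes\cdots\otimes\theta^{L(0)}).
\end{equation}

\begin{theo}\label{frechet}
Every grading-restricted $\Z$-graded vertex algebra has a Fr\'echet completion on which all configurations act.
\end{theo}
\begin{proof}
We use a diagonal argument of the kind familiar from the theory of (DF)-spaces. Enumerate a homogeneous basis of $V$. Let $\cT_m$ be the set of brackets of at most $m$ vectors, taken from the first $m$ basis vectors, at points with $|z_j|\le1-1/m$ and $|z_i-z_j|\ge1/m$. Each $P_n\cT_m$ is bounded. Call a family $\pi$ of norms on the spaces $V_{(n)}$ \emph{tame} if, for each $m$, the numbers $\pi(P_n\Psi)$ with $n\in\Z$ and $\Psi\in\cT_m$ are bounded. We get a tame family $\pi_0$ by requiring $\pi_0\le1$ on $P_n\cT_n$ for $n\ge1$.

Let $\mathcal K_l$ be the set of configurations of at most $l$ disks whose radii, mutual distances and distances to the unit circle are at least $1/l$. If $D\in\mathcal K_l$ and $\Psi_a\in\cT_m$, then $D(\Psi_1,\dots,\Psi_k)$ is a multiple of an element of $\cT_{lm}$, with coefficient bounded in terms of $l$ and $m$.

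Suppose that a tame family $\pi_{l-1}$ has been defined. Choose $C_m\ge1$ which bounds all the numbers $\pi_{l-1}(P_n\Psi_1)$ and $\pi_{l-1}(P_nD(\Psi_1,\dots,\Psi_k))$ with $D\in\mathcal K_l$ and $\Psi_a\in\cT_m$. Put $\cS=\bigcup_mC_m^{-1}\cT_m$ and $\pi_l=\|\cdot\|_{\cS}$. Then $\pi_l\ge\pi_{l-1}$ and $\pi_l$ is tame. The hypothesis of Lemma \ref{average} holds with $C=1$, as one sees from the largest $m$ occurring among the $\Psi_a$. Hence
\[
\pi_{l-1}(P_n\nu_D(v_1\otimes\cdots\otimes v_k))\le\prod_a\pi_l(v_a)
\]
for $D\in\mathcal K_l$ and homogeneous $v_a$.

Complete $V$ for the norms $\|v\|_l=\sum_n\pi_l(P_nv)$. Given $D$, fix $\theta$ as in (\ref{dilate}). Then $D^\theta\in\mathcal K_l$ for all large $l$. Since the grading is bounded below, (\ref{dilate}) gives $\|\nu_D(v_1\otimes\cdots\otimes v_k)\|_{l-1}\le C\prod_a\|v_a\|_l$.
\end{proof}

\section{A Hilbert completion of a strongly finitely generated vertex algebra}

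Let $V$ be of CFT type and strongly finitely generated. Thus there is a finite set $\cU$ of homogeneous vectors, with weights between $1$ and some $h$, such that $V$ is spanned by the \emph{monomials}
\begin{equation}\label{monomial}
u^1_{(-m_1-1)}\cdots u^l_{(-m_l-1)}\one,\qquad u^i\in\cU,\quad m_i\ge0 .
\end{equation}
Put $d_n=\dim V_{(n)}$. We recall a known bound (compare \cite{KL}).

\begin{lemma}\label{dim}
We have $d_n\le e^{C\sqrt n}$.
\end{lemma}
\begin{proof}
Define the length of a word in the modes of $\cU$ to be the sum of the weights of its generators. For $m\ge0$, the vector $u_{(m)}u'$ is a combination of monomials of length less than $\wt u+\wt u'$. By the commutator and iterate formulas, the modes in a word applied to a vector can therefore be permuted modulo shorter words. By induction on length, $V$ is spanned by ordered words in weight-raising modes applied to $\one$. So $d_n$ is at most the number of partitions of $n$ into parts of $|\cU|$ colors.
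\end{proof}

Choose norms $|\cdot|$ on the $V_{(n)}$ such that $|\one|=1$ and
\[
|u_{(-m-1)}v|\le2^{-m-1}|v|\qquad(u\in\cU,\ m\ge0,\ v\text{ homogeneous}).
\]
This can be done by induction on $n$, since these operators raise weights and only finitely many of the conditions have their left side in $V_{(n)}$. For $\Psi\in\overline V$ put $|\Psi|=\sup_n|P_n\Psi|$.

Put $s=2h$ and $c=(8s^2)^{-2}$. To \emph{split} a disk with center $z$ and radius $r$ is to replace it by at most $s$ disks of radius $cr$, whose centers are within $r/2$ of $z$ and at least $r/(2s)$ apart. The new disks lie in the old one, at distance at least $r/(4s)$ from each other. A \emph{class} is a set $\cA$ of configurations with two properties:
\begin{itemize}
\item it is closed under rotating, reordering, deleting a disk, decreasing a radius, and splitting a disk;
\item every finite subset of the open unit disk is the set of centers of one of its members.
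\end{itemize}
Fix a class $\cA$ and $0<\eps\le1$. A \emph{state} of \emph{degree} $N$ is a vector
\[
\Psi=\Bigl[\prod_j(\eps r_j)^{p_j}u_j(z_j)\Bigr],\qquad u_j\in\cU,\quad p_j=\wt u_j,\quad N=\sum_jp_j,
\]
whose disks form a member of $\cA$. Let $M_N$ be the supremum of $|\Psi|$ over the states of degree at most $N$. Thus $M_0=1$. In the next two lemmas $C$ depends only on $V$, $\cU$ and $|\cdot|$, and not on $\eps$.

\begin{lemma}\label{split}
Let $v\in V_{(q)}$ with $q\le2h$. In a bracket whose other points lie outside the disk with center $z$ and radius $r$, the factor $(\eps r)^qv(z)$ is an integral of products $\prod_i(\eps cr)^{\wt u^i}u^i(y_i)$. Here $u^i\in\cU$, $\sum\wt u^i\le q$, and the $y_i$ are the centers of a splitting of the disk. The measure has total variation at most $C|v|$. If $v$ lies in the span of the monomials with $\sum m_i\ge1$, the bound improves to $C\eps|v|$.
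\end{lemma}
\begin{proof}
Since $V_{(q)}$ is finite-dimensional, it suffices to treat a monomial (\ref{monomial}), for which $l\le s$. By (B), $v(z)$ is the integral of $\prod_iu^i(y_i)(y_i-z)^{-m_i-1}\,dy_i/(2\pi\sqrt{-1})$ over the circles $|y_i-z|=(s+1-i)r/(2s)$. With $m=\sum m_i$, the total variation is at most
\[
(\eps r)^q\,(r/2s)^{-m}\,(\eps cr)^{m-q}\le C\eps^m .\qedhere
\]
\end{proof}

Let $\Psi$ be a state of degree $N\ge1$, and let $D_i$ be one of its smallest disks. Write $z,r,u,p$ for $z_i,r_i,u_i,p_i$. Let $f(y)$ be the vector obtained from $\Psi$ by moving the point $z$ to $y$, so that $\Psi=f(z)$. By (B),
\begin{equation}\label{ward}
f=g+\sum_{j\ne i}f_j,
\end{equation}
where $g$ is the polynomial part of $f$ and $f_j$ is its principal part at $z_j$.

\begin{lemma}\label{parts}
We have $|g(y)|\le\eps M_{N-1}$ for $|y|\le1$, and
\[
|f_j(y)|\le C\eps\,\frac{r}{|y-z_j|}\,M_{N-1}\qquad\text{for }|y-z_j|\ge r_j/2 .
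\]
Consequently
\begin{equation}\label{recursion}
|\Psi|\le C\eps\Bigl(1+\sum_{j\ne i}\frac{r}{|z-z_j|}\Bigr)M_{N-1},
\end{equation}
and every $M_N$ is finite.
\end{lemma}
\begin{proof}
Let $\Psi'$ be the state with $D_i$ deleted. Then $g(y)=(\eps r)^p\sum_{m\ge0}y^mu_{(-m-1)}\Psi'$, which gives the first bound. The function $f_j$ is the sum over $0\le m<2h$ of $(\eps r)^p(y-z_j)^{-m-1}$ times $\Psi'$ with $u_j$ replaced by $u_{(m)}u_j$. The latter has weight $p+p_j-m-1$. By Lemma \ref{split} the $m$-th term is bounded by
\[
C\Bigl(\frac r{r_j}\Bigr)^{p-1}\Bigl(\frac{\eps r_j}{|y-z_j|}\Bigr)^m\frac{\eps r}{|y-z_j|}\,M_{N-1}.
\]
Since $r\le r_j$ and $p\ge1$, the second bound follows. The sum in (\ref{recursion}) has fewer than $N$ terms, each at most $1$, so $M_N<\infty$ by induction.
\end{proof}

We now need a class on which the sum in (\ref{recursion}) is bounded, and which is nearly closed under composition. Put $\ell(t)=6+\log(1/t)$. The function $\sqrt t\,\ell(t)^3$ is increasing on $(0,1]$. Let $\cA_1$ be the set of configurations such that
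\begin{equation}\label{mass}
\sum_jr_j\ell(r_j)^3\le1
\end{equation}
and, for every $i$ and every $0<t\le r_i$,
\begin{equation}\label{potential}
\sum_{j\ne i,\ r_j\ge t}\frac{\sqrt{tr_j}}{\operatorname{dist}(D_i,D_j)}\le1-\frac1{\ell(t)}+\sqrt{\frac t{r_i}} .
\end{equation}
In particular,
\begin{equation}\label{packing}
\sum_{j\ne i,\ r_j\ge t}\frac t{|z_i-z_j|}\le2\qquad(0<t\le r_i).
\end{equation}

\begin{lemma}
The set $\cA_1$ is a class.
\end{lemma}
\begin{proof}
Only splitting needs an argument. Split a disk of radius $r$. We have $scr\,\ell(cr)^3\le s\sqrt c\,r\ell(r)^3$ and $s\sqrt c\le1$, so (\ref{mass}) is preserved. The inequality $s\sqrt c\le1$ also preserves (\ref{potential}) at the old disks. At a new disk, with $t\le cr$, the old disks contribute at most $1-1/\ell(t)+\sqrt{t/r}$. The other new disks contribute at most $4s^2\sqrt{ct/r}=\frac12\sqrt{t/r}$. Finally $\frac32\sqrt{t/r}\le\sqrt{t/(cr)}$.
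\end{proof}

Take $\cA=\cA_1$ and let $\cS$ be the set of states. By (\ref{recursion}) and (\ref{packing}), a state of degree $N\ge1$ satisfies $|\Psi|\le3C\eps M_{N-1}$. We fix $\eps$ so small that $3C\eps\le1$. Then
\[
|\Psi|\le1\qquad\text{for all }\Psi\in\cS .
\]
Monomials are Laurent coefficients of brackets of generators, so $P_n\cS$ spans $V_{(n)}$. Thus the norms $\|\cdot\|_{\cS}$ are defined.

\begin{propo}\label{compose}
Let $D$ be a configuration with $\sum r_a<1$. There is a constant $C_D$ such that, for all $\Psi_a\in\cS$, the vector $D(\Psi_1,\dots,\Psi_k)$ is a state multiplied by a scalar of modulus at most $C_D$.
\end{propo}
\begin{proof}
Let $\delta>0$ be a lower bound for the distances between the disks of $D$. Choose $\rho\in(0,1)$ so small that, for all $a$ and all $t\le\rho$,
\[
\Bigl(\frac{\ell(r_at)}{\ell(t)}\Bigr)^3\sum_br_b\le1,\qquad \delta\,\ell(t)\log(1/r_a)\ge1 .
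\]
By (\ref{mass}), each $\Psi_a$ has at most $1/\rho$ disks of radius greater than $\rho$. Decreasing these radii to $\rho$ changes $\Psi_a$ by a factor at most $\rho^{-h/\rho}$. So we may assume that all radii in the $\Psi_a$ are at most $\rho$. It remains to show that the composite configuration is in $\cA_1$.

The first condition on $\rho$ gives (\ref{mass}). To check (\ref{potential}), take a disk of radius $r$ inside $D_a$ and write $t=r_at'\le r$. By scale invariance, the other disks inside $D_a$ contribute at most $1-1/\ell(t')+\sqrt{t/r}$. For $r'\ge t$ we have $\sqrt{tr'}\le r'\ell(r')^3/\ell(t)^3$. By (\ref{mass}) for the composite, the disks outside $D_a$ therefore contribute at most
\[
\frac1{\delta\,\ell(t)^3}\le\frac{\log(1/r_a)}{\ell(t)\ell(t')}=\frac1{\ell(t')}-\frac1{\ell(t)} .
\]
Adding the two contributions gives (\ref{potential}).
\end{proof}

We pass from the norms $\|\cdot\|_{\cS}$ to a Hilbert space. Using an Auerbach basis, choose an inner product on each $V_{(n)}$ such that
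\[
\|v\|_{\cS}\le\|v\|\le d_n\|v\|_{\cS}.
\]
Let $H$ be the Hilbert direct sum of the $V_{(n)}$. The following statement applies to any set $\cS$ as in Section 1.

\begin{propo}\label{trace}
Suppose that for some $\theta<1$ the numbers $\|P_nD^\theta(\Psi_1,\dots,\Psi_k)\|_{\cS}$, for $n\ge0$ and $\Psi_a\in\cS$, are bounded. Then $\nu_D$ extends to a trace class operator from the Hilbert tensor power $H^{\otimes k}$ to $H$.
\end{propo}
\begin{proof}
Let $e$ run over the orthonormal basis of $H^{\otimes k}$ formed from homogeneous orthonormal bases. Lemma \ref{average} and (\ref{dilate}) give
\[
\sum_e\|\nu_De\|\le C\Bigl(\sum_nd_n\theta^n\Bigr)^{k+1},
\]
which is finite by Lemma \ref{dim}.
\end{proof}

The condition $\sum r_j<1$ passes from $D$ to $D^\theta$ for $\theta$ near $1$. It holds whenever the centers are collinear, in particular when $k=2$. Propositions \ref{compose} and \ref{trace} now give:

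\begin{theo}\label{main}
Let $V$ be a strongly finitely generated vertex algebra of CFT type. On the Hilbert completion $H$, every configuration with $\sum r_j<1$ acts by a trace class operator $H^{\otimes k}\to H$. In particular, for $r_1+r_2<|z|<1-r_1$ the map $Y(r_1^{L(0)}\cdot,z)r_2^{L(0)}$ extends to a trace class operator $H\otimes H\to H$. \qed
\end{theo}

\section{A Hilbert completion of a $C_2$-cofinite vertex algebra}

Let $V$ be of CFT type, and suppose that the span $C_2(V)$ of the vectors $a_{(-2)}b$ has finite codimension. Let $\cU$ be a homogeneous basis of a graded complement of $C_2(V)$ in $\coprod_{n>0}V_{(n)}$. The graded algebra associated with Li's filtration of $V$ is generated, as a differential algebra, by $V/C_2(V)$ \cite{L}. It follows that $\cU$ strongly generates $V$, and that $C_2(V)$ is spanned by the monomials (\ref{monomial}) with $\sum m_i\ge1$. After multiplying all elements of $\cU$ by one small constant, we may assume that for all $u,u'\in\cU$,
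\begin{equation}\label{fusion}
u_{(-1)}u'\equiv\sum_{u''\in\cU}c_{u''}u''\pmod{C_2(V)},\qquad\sum_{u''}|c_{u''}|\le\tfrac18 .
\end{equation}
Only elements $u''$ of weight $\wt u+\wt u'$ occur here. We use the notation of Section 2, but now $\cA$ is the class of \emph{all} configurations.

\begin{propo}\label{onsager}
If $\eps$ is small enough, then $|\Psi|\le1$ for every state $\Psi$.
\end{propo}
\begin{proof}
Fix $N$ and put $M=M_N$, which is finite by Lemma \ref{parts}. It suffices to prove $|\Psi|\le\frac34M$ for states of degree between $1$ and $N$, since then $M\le\max(1,\frac34M)$. Our constants will not depend on $N$ or $\eps$.

Use the notation of (\ref{ward}) and put $K=8\cdot5^{9h}$. If $96Kr>1$, there are at most $r^{-2}<(96K)^2$ disks, and (\ref{recursion}) gives $|\Psi|\le C\eps M$. So assume $96Kr\le1$. For a rational function $F$, let $F^\circ(x)$ be the constant term of its Laurent expansion at $x$.

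\emph{Step 1.} We claim that for $4Kr\le\tau\le\frac12$ there is a point $x$ in the unit disk such that
\[
\tau/2\le|x-z|\le2\tau,\qquad|f^\circ(x)|\le M/4,
\]
and such that, for each $j\ne i$, either $x=z_j$ or $|x-z_j|\ge r_j/2$.

Let $y$ be the point at distance $\tau$ from $z$ on a ray from $z$ through $0$. Then $1-|y|\ge\tau$.

Suppose first that $|y-z_j|<\max(r_j/2,Kr)$ for some $j\ne i$. Take $x=z_j$. Either $|y-x|<\tau/4$ or $|y-x|<|z-x|/2$, and in both cases $\tau/2\le|x-z|\le2\tau$. By (B), $f^\circ(x)$ is $(r/r_j)^p$ times the vector obtained by deleting $D_i$ and putting $(\eps r_j)^{p+p_j}u_{(-1)}u_j$ at $z_j$. By (\ref{fusion}) and the last assertion of Lemma \ref{split},
\[
|f^\circ(x)|\le(\tfrac18+C\eps)M\le M/4
\]
for small $\eps$.

Otherwise take $x=y$, and replace $D_i$ by the disk with center $x$ and radius $\rho=Kr/2$. A disk $D_j$ which meets it has $r_j\ge\rho$, so $D_j$ contains a disk of radius $\rho$ lying within $3\rho$ of $x$. By area, there are at most $9$ such $j$. Divide their radii by $5$. Since $r_j/5+\rho\le(\frac25+\frac12)|x-z_j|$, we get a configuration. Comparing $f(x)$ with the corresponding state gives $|f(x)|\le(2/K)^p5^{9h}M\le M/4$. This proves the claim.

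\emph{Step 2.} Apply Step 1 with $\tau=4Kr$ and $\tau=48Kr$ to get points $x$ and $x'$. Then $0<3|x-z|\le|x'-z|\le96Kr$. Put
\[
\alpha=\frac{z-x'}{x-x'},\qquad\alpha'=\frac{z-x}{x'-x},\qquad
\Delta F=F(z)-\alpha F^\circ(x)-\alpha'F^\circ(x').
\]
We have $|\alpha|+|\alpha'|\le2$, and $\Delta$ annihilates polynomials of degree at most $1$. Note that $f_j^\circ(z_j)=0$. So Lemma \ref{parts} gives $|\Delta g|\le3\eps M$ and $|\Delta f_j|\le C\eps M$ for all $j\ne i$.

For distant points there is a better bound. Let $\delta_j=|z-z_j|\ge400Kr$. On the disk $|y-z|\le\delta_j/2$, the function $f_j$ is holomorphic and bounded by $C\eps Mr/\delta_j$. Subtracting its Taylor polynomial of degree $1$ at $z$ and using Cauchy's inequalities, we obtain
\[
|\Delta f_j|\le C\eps M\,(r/\delta_j)^3 .
\]
The centers are at least $2r$ apart. So the number of $j$ with $\delta_j<400Kr$ is bounded, and so is $\sum_j(r/\delta_j)^3$. Hence $|\Delta f|\le C\eps M$, and
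\[
|\Psi|=|f(z)|\le\tfrac12M+C\eps M\le\tfrac34M
\]
for small $\eps$.
\end{proof}

Fix such an $\eps$. If $V$ has a conformal vector, we can also allow disks which are not round. A \emph{conformal configuration} $F=(f_1,\dots,f_k)$ consists of maps which are holomorphic and injective near the closed unit disk, and which send it to pairwise disjoint subsets of the open unit disk. Write $f_{[z]}(y)=f(z+y)-f(z)$. For a series $g(y)=g'(0)\exp(\sum_{n>0}c_ny^{n+1}\partial_y)y$ put
\[
U(g)=g'(0)^{L(0)}\exp\Bigl(\sum_{n>0}c_nL(n)\Bigr).
\]
Define
\begin{align*}
\nu_F(v_1\otimes\cdots\otimes v_k)&=\Bigl[\prod_a\bigl(U((f_a)_{[0]})v_a\bigr)(f_a(0))\Bigr],\\
F(\Psi_1,\dots,\Psi_k)&=\Bigl[\prod_{a,j}\bigl(U((f_a)_{[z_{aj}]})v_{aj}\bigr)(f_a(z_{aj}))\Bigr].
\end{align*}
By Huang's formula $U(g)Y(v,z)U(g)^{-1}=Y(U(g_{[z]})v,g(z))$ \cite{H1}, property (C) holds with $F$ in place of $D$. So does (\ref{dilate}), with $F^\theta$ given by the maps $\theta^{-1}f_a(y/\theta)$. Therefore Lemma \ref{average} and Proposition \ref{trace} apply to $F$. Round configurations are those with $f_a(y)=z_a+r_ay$, and for them no conformal vector is needed.

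For a disk in the unit disk with center $z$ and radius $r$, put
\[
\chi(z,r)=\exp\Bigl(-\sqrt{r/(1-|z|^2)}\Bigr)\in[e^{-1},1].
\]
Let $\cS'$ be the set of states, each multiplied by $\prod_j\chi(z_j,r_j)^{p_j}$. By Proposition \ref{onsager} the norms $\|\cdot\|_{\cS'}$ are defined.

\begin{propo}\label{conformal}
For each $F$, the numbers $\|P_nF(\Psi_1,\dots,\Psi_k)\|_{\cS'}$, for $n\ge0$ and $\Psi_a\in\cS'$, are bounded.
\end{propo}
\begin{proof}
All constants here may depend on $F$. Consider one disk of $\Psi_a$, with center $z$, radius $r$ and label $u$ of weight $p$. Put $f=f_a$. The logarithm of $|(f(y)-f(z))/(y-z)|$ is Lipschitz on the closed bidisk. So, for a constant $B$, the image of our disk contains the disk with center $f(z)$ and radius $r'=|f'(z)|re^{-Br}$. These new disks form a configuration.

Choose $\eta<1$ with $|f|\le\eta$ on the unit disk. The Schwarz--Pick lemma gives $r'/(1-|f(z)|^2)\le\eta r/(1-|z|^2)$. With $b=1-\sqrt\eta$ we get
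\[
|f'(z)|\,r\,\chi(z,r)\le e^{Br-b\sqrt r}\,r'\chi(f(z),r').
\]
Now $U(f_{[z]})u$ is $f'(z)^pu$ plus terms of weight less than $p$, bounded uniformly in $z$. Apply Lemma \ref{split} to these lower terms, in the new disk. Their contribution has total variation at most $Cr$, since they carry at least one spare power of $r$.

Doing this in every disk expresses $F(\Psi_1,\dots,\Psi_k)$ as an integral of elements of $\cS'$, with total variation at most
\[
\prod_j\bigl(e^{p_j(Br_j-b\sqrt{r_j})}+Cr_j\bigr).
\]
The product is over the disks of all the $\Psi_a$. Its factors are bounded, and there is $\rho>0$ such that they are at most $1$ when $r_j\le\rho$. By area, at most $k\rho^{-2}$ disks have $r_j>\rho$.
\end{proof}

Construct $H$ from $\cS'$ as in Section 2. Propositions \ref{trace} and \ref{conformal} give:

\begin{theo}\label{lisse}
Every $C_2$-cofinite vertex algebra of CFT type has a Hilbert completion on which all configurations act by trace class operators. If it is a vertex operator algebra, all conformal configurations act on the same space by trace class operators. \qed
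\end{theo}

\section{Obstructions to Banach completions}

If $D$ acts on a Banach completion, there is a constant $C$ such that
\begin{equation}\label{necessary}
\|P_n\nu_D(v_1\otimes\cdots\otimes v_k)\|\le C\prod_a\|v_a\|
\end{equation}
for all $n$ and all $v_a\in V$. This inequality is all that we use below. We normalize $\|\one\|=1$.

Let $\mathfrak g$ be a simple Lie algebra, with long roots of squared length $2$.

\begin{theo}\label{affine}
Let $V$ be the universal affine vertex algebra of $\mathfrak g$ at level $\kappa$, or its simple graded quotient. If $\kappa$ is not a nonnegative integer, no configuration with $\sum r_a>1$ acts on any Banach completion of $V$.
\end{theo}
\begin{proof}
Let $e,f\in V_{(1)}$ be the root vectors in an $\mathfrak{sl}_2$-triple for the highest root. Put $E_n=e_{(-1)}^n\one$ and $F_n=f_{(-1)}^n\one$. Suppose that (\ref{necessary}) holds. The modes of $e$ commute, so for $n=n_1+\cdots+n_k$,
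\[
P_n\nu_D(E_{n_1}\otimes\cdots\otimes E_{n_k})=r_1^{n_1}\cdots r_k^{n_k}E_n .
\]
Choose $0<\alpha<1$ with $\sigma=\sum r_a^{1/\alpha}>1$, and put $y_n=\|E_n\|/(n!)^\alpha$. Then
\[
y_n\le C\Bigl(\frac{n!}{n_1!\cdots n_k!}\prod_ar_a^{n_a/\alpha}\Bigr)^{-\alpha}\prod_ay_{n_a}.
\]
By the multinomial theorem, the $n_a$ can be chosen so that the expression in parentheses is at least $\sigma^n/(n+1)^k$. For large $n$ this exceeds $\max(1,C^{1/\alpha})$. Then every $n_a$ is less than $n$, and $y_n\le\prod_ay_{n_a}$. By induction there is $A$ such that $\|E_n\|\le A^n(n!)^\alpha$ for all $n$. The same argument applies to $F_n$.

On the other hand, $e_{(m)}F_n=0$ for $m\ge2$, and $e_{(1)}F_n=n(\kappa-n+1)F_{n-1}$. Since $Y(E_n,z)=Y(e,z)^n$, it follows that
\[
P_0\nu_D(E_n\otimes F_n\otimes\one\otimes\cdots\otimes\one)
=\frac{(r_1r_2)^n}{(z_1-z_2)^{2n}}\;n!\prod_{j=0}^{n-1}(\kappa-j)\;\one .
\]
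As $\inf_{j\ge0}|\kappa-j|/(j+1)>0$, the norm of this vector is at least $b^n(n!)^2$ for some $b>0$. This contradicts (\ref{necessary}), because $\alpha<1$.
\end{proof}

The theorem applies already to three disks of radius $2/5$. At nonnegative integral level the simple affine vertex algebra is $C_2$-cofinite \cite{DLM}. With Theorem \ref{lisse} this gives:

\begin{corol}\label{iff}
A simple affine vertex algebra has a Banach completion on which all configurations act if and only if its level is a nonnegative integer. \qed
\end{corol}

We turn to finite generation. The idea is to make a weight-one field have very large eigenvalues in low weights.

For $m\ge3$, let $\Gamma_m$ be the square grid on $(\Z/m\Z)\times\Z$. Put $X_m=(\Z/m\Z)\times\{1,\dots,m!\}$ and $k_m=|X_m|$. Let $\Lambda_m$ be the lattice of integer-valued functions on $\Gamma_m$ supported in $X_m$. Give it the positive definite form determined by
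\[
\tfrac12(\phi,\phi)=\mathcal E(\phi)=\sum_{\text{edges }xy}(\phi(x)-\phi(y))^2 .
\]
All inner products are even. The function $\delta_x$ has $\mathcal E(\delta_x)=4$, and the indicator function $\phi_m$ of $X_m$ has $\mathcal E(\phi_m)=2m$.

Let $\mathfrak h_m$ be the orthogonal sum of $\C\otimes\Lambda_m$ and a plane with isotropic basis $\gamma,\gamma'$, where $(\gamma,\gamma')=1$. The lattice construction \cite{LL}, with trivial cocycle, gives a conformal vertex algebra
\[
B_m=M_{\mathfrak h_m}(1)\otimes\C[\Lambda_m\oplus\Z\gamma]\otimes\mathrm{Vir}_{-\dim\mathfrak h_m}.
\]
The last factor is the universal Virasoro vertex operator algebra of the indicated central charge. So $B_m$ has a conformal vector $\omega_m$ of central charge $0$, and its weights are nonnegative. Because of this uniform lower bound, $B=\coprod_n\prod_m(B_m)_{(n)}$ is a vertex algebra under componentwise operations. Let $V$ be the subalgebra of $B$ generated by
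\[
u=\Bigl(\sum_{x\in X_m}e^{\delta_x+\gamma}\Bigr)_m,\qquad J=(\gamma'(-1)\one)_m,\qquad\omega=(\omega_m)_m .
\]
The vectors $u$ and $J$ are primary of weights $4$ and $1$. We have $J_{(0)}u=u$, $J_{(n)}u=0$ for $n>0$, and $J_{(n)}J=0$ for $n\ge0$.

\begin{propo}
The algebra $V$ is a vertex operator algebra of CFT type. In particular, its homogeneous subspaces are finite-dimensional.
\end{propo}
\begin{proof}
Let $A$ be the subalgebra generated by $u$, and let $A^k$ be the span of the words of $k$ modes of $u$ applied to $\one$. The space $A^k_{(n)}$ is spanned by the coefficients of $P_nY(u,z_1)\cdots Y(u,z_k)\one$. By locality, this series is the expansion of a vector-valued polynomial divided by a scalar polynomial. So $A^k_{(n)}$ is finite-dimensional.

If $A^k_{(n)}\ne0$, then for some $m$ there is a nonnegative $\phi\in\Lambda_m$ with $\sum_x\phi(x)=k$ and $\mathcal E(\phi)\le n$. This shows that $A_{(0)}=\C\one$. It also bounds $k$ in terms of $n$, as follows. Summing differences along a vertical line gives $\max\phi\le n$. If $m\le n$, then $k\le nk_n$. Suppose $m>n$. Each vertical line meeting the support of $\phi$ contributes to $\mathcal E(\phi)$. So at most $n$ of them meet it, and some vertical line misses it. Then each horizontal circle meeting the support also contributes, so there are at most $n$ such circles. Thus $k\le n^3$. We conclude that $\dim A_{(n)}<\infty$.

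The operators $J_{(n)}$ and $L(n)$ span, with the identity, a Lie algebra which normalizes the span of the modes of $u$. Those with $n\ge0$ preserve $A$. By the Poincar\'e--Birkhoff--Witt theorem, $V$ is obtained by applying those with $n<0$ to $A$. The assertion follows.
\end{proof}

\begin{theo}\label{example}
The vertex operator algebra $V$ is of CFT type and has three generators. No configuration of two or more disks acts on any Banach completion of $V$.
\end{theo}
\begin{proof}
Take $k=k_m$ distinct real points $y_i$. In the $m$-th component of $P_{2m}[u(y_1)\cdots u(y_k)]$, the coefficient of $e^{\phi_m+k\gamma}$ is
\[
\sum_{(x_1,\dots,x_k)}\ \prod_{i<j}(y_i-y_j)^{(\delta_{x_i},\delta_{x_j})},
\]
where the sum is over the orderings of $X_m$. It is positive, because the exponents are even. So $k_m$ is an eigenvalue of $J_{(0)}$ on $V_{(2m)}$.

Let $v\ne0$ be a homogeneous eigenvector for this eigenvalue, of least weight $n\le2m$. Then $J_{(j)}v=0$ for $j>0$, and hence
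\[
P_n\nu_D(J\otimes v\otimes\one\otimes\cdots\otimes\one)=\frac{r_1r_2^n}{z_1-z_2}\,k_mv .
\]
Now (\ref{necessary}) would give $m\cdot m!\le Cr_2^{-2m}$ for all $m\ge3$, which is false.
\end{proof}

\section{A Hilbert completion of a finitely generated module}

We return to $V$ and $\cA_1$ as in Section 2. Let $W$ be a finitely generated $\C$-graded $V$-module satisfying the grading restrictions. It is a finite direct sum of modules, each with weights in one coset of $\Z$. Shifting the grading only multiplies our maps by constants. So we may assume that $W=\coprod_{n\ge0}W_{(n)}$, and that $W$ is generated by $W^0=\coprod_{n\le n_0}W_{(n)}$.

Brackets in $\overline W$ have one factor from $W$, placed at the origin. For a configuration $D$ whose last disk is centered at $0$, we get $\nu^W_D:V^{\otimes(k-1)}\otimes W\to\overline W$. Properties (A)--(C), Lemma \ref{average} and (\ref{dilate}) carry over. The modes which do not raise weights preserve $W^0$. So the proof of Lemma \ref{dim} gives $\dim W_{(n)}\le Ce^{C\sqrt n}$.

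Fix a homogeneous basis of $W^0$. Choose norms $|\cdot|$ on the $W_{(n)}$ such that these basis vectors have norm at most $1$, and such that a mode of $\cU$ which raises weights by $m\ge1$ has norm at most $2^{-m}$. Let $b>0$ be a constant, to be chosen below. A \emph{$W$-state} of degree $\sum_{j\neq0} p_j$ is a vector
\[
\Psi=\exp\Bigl(-b\sum_{j\ne0}\tau_j\Bigr)\Bigl[r_0^{\wt w}w(0)\prod_{j\ne0}(\eps r_j)^{p_j}u_j(z_j)\Bigr],\qquad\tau_j=\frac{r_j}{|z_j|}<1 .
\]
Here $w$ is a basis vector of $W^0$, and the disks, including a disk $D_0$ centered at $0$, form a member of $\cA_1$.

\begin{propo}\label{wbound}
There is $\eps_0>0$, independent of $W$, with the following property. For $\eps\le\eps_0$ and a suitable $b$, every $W$-state satisfies $|\Psi|\le1$.
\end{propo}
\begin{proof}
We use induction on the degree, the case of degree $0$ being clear. In this proof $C$ is independent of $W$. Splitting a disk other than $D_0$ does not increase $\sum\tau_j$, since $2sc\le1$. So Lemma \ref{split} can be used as before.

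Put $\beta=1/(2h)$ and choose $i\ne0$ minimizing $\tau_i|z_i|^\beta$. Define $u$, $p$ and $f$ as in Section 2, keeping the scalar factors of $\Psi$ fixed. Decompose $(y/z_i)^{p-1}f(y)$ into partial fractions and evaluate at $y=z_i$. Deleting $D_i$ leaves a common factor $e^{-b\tau_i}$. Apart from this factor, the induction hypothesis gives the following bounds.
\begin{itemize}
\item The polynomial part involves only the weight-raising modes $u_{(m)}$, $m\le p-2$. It is bounded by $(\eps r_i)^p|z_i|^{1-p}\le\eps$.
\item The principal part at $0$ involves only the vectors $u_{(m)}w\in W^0$, $m\ge p-1$. Its $m$-th term is at most a constant, depending on $W$, times $\tau_i^p(r_0/|z_i|)^{m+1-p}$. So it is bounded by $C_W\tau_i$.
\item The principal part at $z_j$ is a sum over $m,l\ge0$ of terms in which $u_j$ is replaced by
\[
(\eps r_i)^p\binom{p-1}{l}z_i^{1-p}z_j^{p-1-l}(z_i-z_j)^{-m-1}u_{(m+l)}u_j .
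\]
By Lemma \ref{split} it is bounded by $C\eps T_j$, where $T_j=(\tau_i/\tau_j)^{p-1}r_i/|z_i-z_j|$.
\end{itemize}

To bound $\sum_jT_j$, group the indices $j\ne0,i$ according to the integer $a$ with $2^a\le|z_j/z_i|<2^{a+1}$. By the choice of $i$, in the $a$-th group we have
\[
r_j\ge t_a:=2^{a(1-\beta)}r_i,\qquad\tau_i/\tau_j\le2^{(a+1)\beta}.
\]
The groups $a=-1,0$ contribute at most $C$, by (\ref{packing}) with $t=r_i/2$. In any other group, $|z_i-z_j|\ge\frac12\max(1,2^a)|z_i|$. Applying (\ref{packing}) with $t=t_a$ at one member of the group shows that the group has at most $10\cdot2^a|z_i|/t_a=10\cdot2^{a\beta}/\tau_i$ members. So it contributes at most $C2^{a\beta}$ if $a\le-2$, and at most $C2^{a(\beta p-1)}\le C2^{-a/2}$ if $a\ge1$. Hence $\sum_jT_j\le C$.

Altogether $|\Psi|\le e^{-b\tau_i}(C\eps+C_W\tau_i)$. This is at most $1$ if $C\eps\le1$ and $b\ge C_W$.
\end{proof}

We take $\eps\le\eps_0$ in the construction of $H$ in Section 2. Let $\cS^W$ be the set of $W$-states. Each $P_n\cS^W$ spans $W_{(n)}$, and it is bounded by Proposition \ref{wbound}. As in Section 2, we obtain a Hilbert completion $H^W$ of $W$.

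Proposition \ref{compose} holds when its last input is a $W$-state, with two changes to the constant. First, decreasing the radius of $D_0$ to $\rho$ costs a factor at most $\rho^{-n_0}$. Second, composition leaves the numbers $\tau_j$ of the $W$-state unchanged, and decreasing radii only lowers them. By (\ref{mass}), the disks from the other inputs add at most $1/r_k$ to $\sum\tau_j$. This costs a factor at most $e^{b/r_k}$. The proof of Proposition \ref{trace} then gives:

\begin{theo}\label{module}
Let $V$ be a strongly finitely generated vertex algebra of CFT type. The completion $H$ in Theorem \ref{main} can be chosen so that every finitely generated grading-restricted $V$-module $W$ has a Hilbert completion $H^W$ with the following property. For every configuration $D$ with $\sum r_j<1$ whose last disk is centered at $0$, the map $\nu_D^W$ extends to a trace class operator $H^{\otimes(k-1)}\otimes H^W\to H^W$. In particular, this holds for $Y_W(r_1^{L(0)}\cdot,z)r_2^{L(0)}$ when $r_1+r_2<|z|<1-r_1$. \qed
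\end{theo}

\end{document}
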